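\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage{tikz}
\usepackage{framed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\gen}{\mathtt{generic}}
\newcommand{\ver}{\mathtt{versal}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newenvironment{proof}{\begin{trivlist}\item{\bf{Proof.}}}
  {\hfill\rule{2mm}{2mm}\end{trivlist}}

\title{On the smoothness of some varieties\\ associated with trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  This note gives a short proof that the affine varieties attached to
  finite trees by F.~Chapoton are smooth. The Jacobian criterion is
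  applied directly to the defining equations, and one elementary lemma
  on trees does the rest. The argument works over any field, and shows
  exactly which part of the genericity condition is needed.
\end{abstract}

\tableofcontents

\section*{Introduction}

A cluster algebra with an acyclic quiver has a presentation with one
exchange relation for each mutable vertex \cite{cluster3}. Starting
from these relations when the quiver is a tree $T$, Chapoton
\cite{trees} defined a family of affine varieties $X^\phi_T$. The tree
is cut into red-green components, and the function $\phi$ says, for
each of them, whether its coefficients are variables (the versal case)
or constants satisfying explicit inequalities (the generic case). The
main theorem of that article \cite[Theorem 3.1]{trees} states that
$X^\phi_T$ is always smooth.

The original proof is an induction on $T$, with three different open
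coverings according to the type of the tree. To recognize the open
sets, it has to follow the coloring when a vertex is deleted, to move
coefficients along matchings, and to check that genericity survives.
The proof given here needs none of this. One writes down a linear
relation between the differentials of the equations, and observes that
no vertex can have exactly one neighbor in its support. Such a set of
vertices contains an admissible set, and this gives a contradiction at
once, in a versal component as in a generic one. The only result used
without proof is the Jacobian criterion.

Smoothness of related varieties has been studied in several works.
Linear trees were treated in \cite[\S 3.3]{points}, by an induction on
Jacobian minors. Muller \cite[\S 7]{muller} proved that locally
acyclic cluster algebras of full rank are regular over $\QQ$, by
reducing to quivers without mutable edges and applying the Jacobian
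criterion there. In the acyclic case, Liu and Liu \cite[\S 2.1]{liu}
only need a rank condition on the columns indexed by independent sets.
These rank conditions fail as soon as one component is generic.
Singular fibers are classified in \cite{bfms} for finite type and in
\cite{star} for star-shaped trees, using continuant polynomials. We
know of no proof of the full theorem other than the original one.

Two ingredients below are borrowed. The cancellation in the
alternating product is that of \cite[\S 3.1]{trees}. Growing an
admissible set from one vertex is also done in
\cite[\S 2.2 and \S 3.4]{trees}, and a similar propagation appears in
\cite[\S 3]{neville}. The resulting lemma is a combinatorial form of
known facts on the kernel of the adjacency matrix of a tree
\cite{sander,jaume}. The contribution of this note is to apply it to
the support of a relation between differentials, which removes the
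induction.

\medskip

The first section proves the lemma on trees, and the second recalls
the definition of the varieties. The third section contains the proof
of smoothness. It ends with a converse statement, which is not used in
that proof.

\section{Combinatorics of admissible sets}

Let $T$ be a finite tree. One writes $i \sim j$ when the vertices $i$
and $j$ are neighbors.

\subsection{Colors and components}

A \textbf{vertex cover} is a set of vertices meeting every edge. Let
us consider the vertex covers of smallest cardinality. A vertex is
\textbf{red} if it lies in none of them, \textbf{green} if it lies in
all of them, and \textbf{orange} otherwise. This coloring goes back to
Zito \cite{zito}. It is clear from the definition that the neighbors
of a red vertex are green.

The red and green vertices, with the edges joining a red vertex to a
green one, form a forest. Its trees are the \textbf{red-green
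  components} of $T$.

Let $A$ be a non-empty set of red vertices in a red-green component
$C$, and let $B$ be the set of their neighbors, which are green
vertices of $C$. The set $A$ is \textbf{admissible} if every element
of $B$ has exactly two neighbors in $A$. An \textbf{alternating sign}
on $A$ is then a map $\eps \colon A \to \{1,-1\}$ taking opposite
values on every such pair. Let us say that $A$ is \textbf{connected}
if the edges between $A$ and $B$ make $A \cup B$ into a connected
graph. In this case $\eps$ is unique up to a global sign.

A \textbf{matching} is a set of disjoint edges, and it \textbf{covers}
the ends of these edges. It is \textbf{maximum} if it has as many
edges as possible.

\subsection{Finding an admissible set}

\begin{lemma}
  \label{extraction}
  Let $S$ be a non-empty set of vertices such that no vertex of $T$
  has exactly one neighbor in $S$. Then $S$ contains a connected
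  admissible set $A$, endowed with an alternating sign, such that no
  matching covers all of $A$.
\end{lemma}
\begin{proof}
  Let us root $T$ at any vertex $u \in S$. If $j$ is a child of a
  vertex of $S$, then $j$ has a second neighbor in $S$, which must be
  a child of $j$. Choose one and call it $\sigma(j)$. Let
  $A \subset S$ be the smallest set that contains $u$ and contains
  $\sigma(j)$ whenever it contains the parent of $j$. Let $B$ be the
  set of children of elements of $A$, so that
  \begin{equation*}
    A = \{u\} \sqcup \sigma(B).
  \end{equation*}

  The elements of $A$ have even depth and those of $B$ have odd depth.
  As the parent of $\sigma(j)$ is $j$, the set $B$ consists of all the
  neighbors of $A$, and every $j \in B$ has exactly two neighbors in
  $A$, namely its parent and $\sigma(j)$. The sign
  $\eps_i = (-1)^{\operatorname{depth}(i)/2}$ takes opposite values on
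  these two. Moreover $\#A = \#B + 1$, so no matching covers $A$.

  Let us now find the colors. A vertex cover containing $u$ also
  contains an end of each of the disjoint edges $\{j,\sigma(j)\}$ for
  $j \in B$, hence more than $\#B$ vertices of $A \cup B$. Replacing
  these vertices by $B$ gives a smaller vertex cover, because every
  edge meeting $A \cup B$ has an end in $B$. Therefore $u$ is red.
  Since $u$ was arbitrary in $S$, all of $S$ is red. So $A$ is red and
  $B$ is green. By construction, $A \cup B$ is connected by edges
  between $A$ and $B$. It therefore lies in one red-green component,
  where $A$ is a connected admissible set.
\end{proof}

\section{The varieties and their parameters}

This section recalls the definitions of \cite[\S 2.2 and \S 2.3]{trees}.
The base field $k$ is arbitrary.

\subsection{Equations}

Let us choose a maximum matching $M$ of $T$, and a label
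$\phi(C) \in \{\gen,\ver\}$ for each red-green component $C$. Each
vertex $i$ carries two variables $x_i$ and $x'_i$, and a
\textbf{coefficient} $\alpha_i$ which is
\begin{itemize}
\item an invertible variable, if $i$ is in a $\ver$ component and not
  covered by $M$,
\item a fixed element of $k^*$, if $i$ is in a $\gen$ component and
  not covered by $M$,
\item equal to $1$ otherwise.
\end{itemize}
Let $n$ be the number of vertices and $d$ the number of variable
coefficients. Then $X^\phi_T$ is the closed subscheme of
$\mathbb{A}^{2n} \times \gm^d$ defined by the vanishing of the $n$
functions
\begin{equation}
  \label{equations}
  f_i = x_i x'_i - 1 - m_i,
  \qquad\text{where}\quad
  m_i = \alpha_i \prod_{j \sim i} x_j.
\end{equation}
The matching and the fixed coefficients are omitted from the notation.
Everything below holds for each choice of $M$.

\subsection{The genericity condition}

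The fixed coefficients are subject to the following
\textbf{genericity condition}.

\begin{framed}
  If $A$ is an admissible set in a $\gen$ component and $\eps$ is an
  alternating sign on $A$, then
  \begin{equation}
    \label{generic}
    \prod_{i \in A} \alpha_i^{\eps_i} \neq (-1)^{\#A}.
  \end{equation}
\end{framed}

Note that, at any point where $m_i \neq 0$ for all $i \in A$, one has
\begin{equation}
  \label{cancel}
  \prod_{i \in A} m_i^{\eps_i} = \prod_{i \in A} \alpha_i^{\eps_i}.
\end{equation}
Indeed, each $x_j$ that occurs on the left does so once with exponent
$1$ and once with exponent $-1$.

\section{Smoothness and singular points}

\subsection{Smoothness}

Let us recall the Jacobian criterion \cite[\S 2.2]{blr}. Suppose that
$n$ functions on an open subset of $\mathbb{A}^N$ have linearly
independent differentials at each of their common zeros over an
algebraic closure $\bar{k}$. Then they define a smooth $k$-scheme of
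pure dimension $N-n$.

\begin{theorem}
  \label{smooth}
  Under the genericity condition, $X^\phi_T$ is smooth over $k$, of
  pure dimension $n+d$, for every tree $T$ and every function $\phi$.
\end{theorem}
\begin{proof}
  Assume that there is a relation $\sum_i c_i \, df_i = 0$ at some
  $\bar{k}$-point of $X^\phi_T$, whose support
  $S = \{i \mid c_i \neq 0\}$ is not empty.

  The coefficient of $dx'_i$ in this relation is $c_i x_i$. For every
  $i \in S$, one therefore has $x_i = 0$, and then $m_i = -1$ by
  \eqref{equations}. In particular $x_j \neq 0$ for all $j \sim i$,
  and
  \begin{equation}
    \label{differential}
    df_i = x'_i \, dx_i + \frac{d\alpha_i}{\alpha_i}
    + \sum_{j \sim i} \frac{dx_j}{x_j},
  \end{equation}
  where $d\alpha_i = 0$ if $\alpha_i$ is a constant.

  If a vertex $j$ had exactly one neighbor $i$ in $S$, then $j$ would
  not be in $S$, since $x_j \neq 0$. The coefficient of $dx_j$ in the
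  relation would be $c_i/x_j \neq 0$, which is impossible. So lemma
  \ref{extraction} applies, and gives an admissible set $A \subset S$
  with a sign $\eps$, in some red-green component $C$.

  If $C$ is $\ver$, take $i \in A$ not covered by $M$. Then $\alpha_i$
  is a variable, and the coefficient of $d\alpha_i$ in the relation is
  $c_i/\alpha_i \neq 0$, a contradiction.

  If $C$ is $\gen$, then $m_i = -1$ on $A$ and \eqref{cancel} give
  $\prod_{i \in A} \alpha_i^{\eps_i} = (-1)^{\#A}$, which contradicts
  \eqref{generic}.

  The $df_i$ are thus independent at every point, and the Jacobian
  criterion applies.
\end{proof}

\subsection{A converse}

Only connected admissible sets were used above. Let us show that none
of them can be dispensed with.

\begin{proposition}
  \label{converse}
  Let the fixed coefficients be arbitrary elements of $k^*$. Then
  $X^\phi_T$ is smooth if and only if \eqref{generic} holds for all
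  connected admissible sets in the $\gen$ components.
\end{proposition}
\begin{proof}
  The condition is sufficient by the proof of theorem \ref{smooth}.
  Assume now that \eqref{generic} fails for a connected admissible set
  $A$, with sign $\eps$ and set of neighbors $B$. Let us root $T$ at
  some $u \in A$. By connectedness, every $j \in B$ has its parent and
  exactly one child $\sigma(j)$ in $A$, and
  $A = \{u\} \sqcup \sigma(B)$.

  Give the value $1$ to the variable coefficients and to the $x_j$ for
  $j \notin A \cup B$, and put $x_i = x'_i = 0$ for $i \in A$. Going
  through $B$ by decreasing depth, define $x_j \in k^*$ by the
  equation $m_{\sigma(j)} = -1$. Then $m_i = -1$ on
  $A \setminus \{u\}$, and $m_u = -1$ as well, by \eqref{cancel} and
  the failure of \eqref{generic}. Finally, for $j \notin A$, solve
  $f_j = 0$ for $x'_j$. This defines a point of $X^\phi_T$, at which
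  \eqref{differential} gives $\sum_{i \in A} \eps_i \, df_i = 0$. The
  tangent space at this point therefore has dimension greater than
  $n+d$.

  But $\dim X^\phi_T \leq n+d$. Indeed, on the locus where
  $\{i \mid x_i = 0\}$ is a given set $Z$, a point is determined by
  the $x'_i$ for $i \in Z$, the $x_j$ for $j \notin Z$ and the $d$
  variable coefficients. The point just built is thus singular.
\end{proof}

\begin{figure}[h]
\begin{center}
\begin{tikzpicture}[scale=0.9,
  every node/.style={draw,circle,very thick,font=\scriptsize}]
\node[fill=red!20] (a) at (0.2,0.6) {1};
\node[fill=red!20] (b) at (0.2,-0.6) {2};
\node[fill=green!20] (c) at (1,0) {3};
\node[fill=red!20] (d) at (2,0) {4};
\node[fill=green!20] (e) at (3,0) {5};
\node[fill=red!20] (f) at (3.8,0.6) {6};
\node[fill=red!20] (g) at (3.8,-0.6) {7};
\draw (a) -- (c) -- (d) -- (e) -- (f);
\draw[ultra thick] (b) -- (c);
\draw[ultra thick] (e) -- (g);
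\end{tikzpicture}
\end{center}
\caption{A tree with green vertices $3$ and $5$, and a maximum matching}
\label{example}
\end{figure}

\begin{remark}
  The condition of proposition \ref{converse} is strictly weaker than
  genericity. In figure \ref{example}, label the only component
  $\gen$, and take $k = \QQ$, $\alpha_1 = \alpha_6 = -1$ and
  $\alpha_4 = 2$. The connected admissible sets are $\{1,2\}$,
  $\{6,7\}$ and the sets $\{a,4,b\}$ with $a \in \{1,2\}$ and
  $b \in \{6,7\}$. They all satisfy \eqref{generic}, so the variety is
  smooth, although \eqref{generic} fails for the admissible set
  $\{1,2,6,7\}$.
\end{remark}

\end{document}
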